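# The type I relation for planar orthogonal polynomials with real exponents and elliptic Gaussian weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berezin, Kuijlaars and Parra characterized the planar orthogonal polynomials of the weight $\prod_j|z-a_j|^{2c_j}e^{-|z|^2}$ by a type I Hermite–Padé relation, provided that all $c_j$ are positive integers. We extend this characterization to all real exponents $c_j>-1$, all positions of the charges, and all elliptic Gaussian weights. We also obtain a uniquely solvable Riemann–Hilbert problem with explicit piecewise constant jumps, and a differential identity for the partition function. The proof realizes the terms of the relation as periods of one closed one-form.

## 1. Introduction

Let $a_1,\dots,a_p\in\mathbb C$ be distinct, $p\ge1$, and put

$$
W(z)=e^{\tau z^2/2}\prod_{j=1}^p(z-a_j)^{c_j},\qquad d\mu=\frac1\pi|W(z)|^2e^{-|z|^2}\,dA(z),\qquad c=\sum_{j=1}^pc_j .
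$$

We assume that the $c_j$ are real, that $c_j>-1$, and that $|\tau|<1$. These inequalities are exactly the conditions for $\mu$ to have finite moments. The case $\tau=0$ is the Ginibre weight with point charges, and $\tau\ne0$ is the elliptic Ginibre weight with point charges. Let $P_k$ be the monic orthogonal polynomials of $\mu$, let $h_k=\int|P_k|^2d\mu$, and let

$$K_n(z,w)=\sum_{k<n}P_k(z)\overline{P_k(w)}/h_k .$$

### Previous results

Berezin, Kuijlaars and Parra [3, Theorem 2.1] proved the following. *Let $\tau=0$ and let all $c_j$ be positive integers. A monic polynomial $P$ of degree $n$ equals $P_n$ if and only if there are polynomials $Q_j$ with $\deg Q_j\le c_j-1$ such that*

$$
P(z)W(z)+\sum_{j=1}^pQ_j(z)e^{\bar a_jz}=O(z^{n+c}),\qquad z\to0. \tag{1.1}
$$

This is type I multiple orthogonality. It gives Riemann–Hilbert (RH) problems with elementary jumps. The other relevant results are as follows.

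* For $\tau=0$ and $p=1$, Balogh, Bertola, Lee and McLaughlin [1] found a $2\times2$ RH problem that allows a non-integer exponent.
* For $\tau=0$ and real exponents, Lee and Yang [10] found a type II RH problem. Its jumps are Laplace integrals depending on $n$, and the $a_j$ are nonzero with distinct arguments. They used it in [11] to find asymptotics for fixed $c_j>-1$.
* Kieburg, Kuijlaars and Lahiry [9] used (1.1) to find asymptotics for two charges whose exponents grow with $n$. They need integer exponents for their RH problem to be solvable, and they state their belief that this restriction is not essential.
* For $\tau\neq0$ and $p=1$, Byun, Yang and Yoo [7] recently obtained the free energy expansion, using the Hedenmalm–Wennman method in place of an RH analysis. I know of no earlier type I or RH characterization for $\tau\ne0$ with point charges.

### What is new

Theorem 1 removes both hypotheses of (1.1), integrality and $\tau=0$. If $c_j$ is not an integer, $Q_j$ has to cancel a branch point of $W$. It is then a sectionally holomorphic function of growth $O(|z|^{c_j-1})$ with explicit jumps, rather than a polynomial.

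Theorem 2 solves the associated RH problem, which has size $p+1$ for $\tau=0$ and size $p+2$ otherwise. In particular, it gives $3\times3$ problems for the models of [9] and [7] with arbitrary real exponents. Corollary 3 gives two new cases of classical type I multiple orthogonality, in which all unknowns are polynomials. Theorem 4 expresses the logarithmic derivatives of the partition function through the RH problem.

For $\tau=0$ we require $n+c>0$, which is automatic for positive exponents. We do not carry out a large $n$ analysis.

Several ingredients have precedents. The planar Cauchy transform used below appears in the $\bar\partial$-problem of Its and Takhtajan [8], and Stokes' theorem is the tool of [1, 10]. RH problems with constant jumps, built from Laplace transforms, are known for biorthogonal polynomials on products of contours [4, 5]. Lee and Yang [11, §3] handle non-integer exponents by transforming their type II problem. For $\tau=0$ and points in general position, our RH problem may be obtainable from theirs by further transformations; we do not use this. Related reductions for spherical and truncated unitary weights are in [6, 2].

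## 2. Results

Throughout, $n\ge1$, and $n+c>0$ if $\tau=0$.

### Conventions

Rotations preserve our class of weights. So we may assume that the heights $t_j=\operatorname{Im}a_j$ satisfy $t_1<\dots<t_p$, and that either $\tau=0$ or

$$\tau=|\tau|e^{-2i\vartheta},\qquad|\vartheta|<\pi/4 .$$

In the second case let $\mathcal L=e^{i\vartheta}\mathbb R$, oriented from left to right. Subscripts $+$ and $-$ denote boundary values from above and below $\mathcal L$. Let $\sigma_j$ be the horizontal segment $[it_j,a_j]$, which may be a point.

Let $W^{\rm r}$ be the branch of $W$ with $\arg(z-a_j)\in(-\pi,\pi)$, and let $W^{\rm l}$ be the branch with $\arg(z-a_j)\in(0,2\pi)$. We write $W(z)$ for $W^{\rm r}(z)$ when $\operatorname{Re}z>0$ and for $W^{\rm l}(z)$ when $\operatorname{Re}z<0$. This function is holomorphic off $i\mathbb R\cup\bigcup_j\sigma_j$. For other functions, the superscripts r and l denote the restrictions to the right and left half-planes, including boundary values on $i\mathbb R$. Powers of $z$ use $\arg z\in(-\pi/2,3\pi/2)$.

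Put

$$\Lambda_j=e^{2\pi i(c_{j+1}+\dots+c_p)},\qquad 0\le j\le p .$$

For $t\notin\{t_1,\dots,t_p\}$, put $\Lambda(t)=\Lambda_j$, where $j$ is the number of heights $t_k$ below $t$. Then

$$W^{\rm l}=\Lambda(t)W^{\rm r}\quad\text{on }\mathbb R+it. \tag{2.1}$$

Let $\chi_j$ equal $1$ in the right half-plane and $\Lambda_j$ in the left half-plane.

### Admissible vectors

We consider vectors of functions $(\psi_0,\dots,\psi_m)$. If $\tau=0$, then $m=p$ and we set $F=0$. If $\tau\ne0$, then $m=p+1$ and we write $F=\psi_{p+1}$. Put

$$R=\psi_0+\psi_1+\dots+\psi_p .$$

Give $\psi_0(z)$ the height $\operatorname{Im}z$, and give $\psi_j$ the height $t_j$ for $1\le j\le p$. Let $R_{<t}$ and $R_{>t}$ be the sums of the terms of $R$ of height less than $t$ and greater than $t$, respectively.

**Definition.** The vector is *admissible* if (A) and (B) hold.

**(A)** *Analyticity.*

* $\psi_0=PW$ for a polynomial $P$.
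* For $1\le j\le p$, $\psi_j$ is holomorphic off $i\mathbb R\cup\sigma_j$, and is bounded on bounded sets that stay away from $a_j$.
* $R$ extends holomorphically to $\mathbb C\setminus i\mathbb R$, and $F$ is holomorphic off $i\mathbb R\cup\mathcal L$. Both are bounded on bounded sets.
* All these functions have continuous one-sided boundary values, except possibly at $0$ and the points $a_j$, $it_j$.

**(B)** *Jumps.* At $z=iy$ with $y\notin\{0,t_1,\dots,t_p\}$, and for all real $t\notin\{y,t_1,\dots,t_p\}$,

$$
\begin{aligned}
(R_{<t}-F)^{\rm l}&=\Lambda(t)\,(R_{<t}-F)^{\rm r}&&\text{if }y>0,\\
(R_{>t}+F)^{\rm l}&=\Lambda(t)\,(R_{>t}+F)^{\rm r}&&\text{if }y<0.
\end{aligned}
$$

Taking differences in $t$ and using (2.1), we see that (B) is equivalent to the following triangular relations, for $1\le j\le p$:

$$
\begin{aligned}
\psi_j^{\rm l}&=\Lambda_j\psi_j^{\rm r}+(\Lambda_j-\Lambda_{j-1})(R_{<t_j}-F)^{\rm r},& F^{\rm l}&=\Lambda_0F^{\rm r}&&(y>0),\\
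\psi_j^{\rm l}&=\Lambda_{j-1}\psi_j^{\rm r}+(\Lambda_{j-1}-\Lambda_j)(R_{>t_j}+F)^{\rm r},& F^{\rm l}&=F^{\rm r}&&(y<0).
\end{aligned}\tag{2.2}
$$

### Statements

**Theorem 1 (type I relation).** *A monic polynomial $P$ of degree $n$ equals $P_n$ if and only if there is an admissible vector with*

$$\psi_0=PW,\qquad \psi_j=Q_je^{\bar a_jz},\qquad Q_j(z)=O(|z|^{c_j-1})\ \text{ as }z\to\infty\quad(1\le j\le p),$$

*that satisfies the following condition.*

*If $\tau=0$:*

$$P(z)W(z)+\sum_{j=1}^pQ_j(z)e^{\bar a_jz}=O(|z|^{n+c}),\qquad z\to0. \tag{2.3}$$

*If $\tau\neq0$: $F(z)e^{-z^2/(2\bar\tau)}=O(|z|^{-n-c-1})$ as $z\to\infty$, and*

$$P(z)W(z)+\sum_{j=1}^pQ_j(z)e^{\bar a_jz}=F_+(z)-F_-(z),\qquad z\in\mathcal L\setminus\{0\}. \tag{2.4}$$

*The vector is unique. Whenever $c_j$ is a positive integer, $Q_j/\chi_j$ is a polynomial of degree at most $c_j-1$.*

If all $c_j$ are positive integers, then all $\Lambda_j$ and $\chi_j$ equal $1$. If also $\tau=0$, any polynomials $Q_j$ give an admissible vector, and Theorem 1 is exactly (1.1).

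To state the RH problem, put

$$E_0=z^nW,\qquad E_j=\chi_jz^{c_j}e^{\bar a_jz}\quad(1\le j\le p),\qquad E_{p+1}=\chi_0z^{-n-c}e^{z^2/(2\bar\tau)} .$$

Let $W_j(w)=W^{\rm r}(w)/(w-a_j)^{c_j}$, which is holomorphic and nonzero near $a_j$. Put

$$\kappa_j=\Gamma(c_j+1)\overline{W_j(a_j)},\qquad \kappa=-i\sqrt{2\pi}\,\bar\tau^{\,1/2-n-c}.$$

The powers in $W_j$ and $\kappa$ are principal. Terms with index $p+1$ are omitted when $\tau=0$.

**Theorem 2 (Riemann–Hilbert problem).** *For each $v\in\mathbb C^{m+1}$ there is exactly one admissible vector such that*

**(C)** *$R=O(|z|^{n+c})$ as $z\to0$ if $\tau=0$, and $F_+-F_-=R$ on $\mathcal L\setminus\{0\}$ if $\tau\ne0$;*

**(D)** *$\psi_j/E_j=v_j+O(1/z)$ uniformly as $z\to\infty$, for $0\le j\le m$.*

*Its polynomial $P=\psi_0/W$ is*

$$P(z)=v_0P_n(z)-\sum_{j=1}^pv_j\kappa_jK_n(z,a_j)+v_{p+1}\frac{\kappa}{h_{n-1}}P_{n-1}(z). \tag{2.5}$$

*The matrix $\Psi$ whose rows are the solutions for the standard basis vectors $v=e_0,\dots,e_m$ satisfies $\det\Psi=E_0\cdots E_m$.*

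Thus $\Psi=(I+O(1/z))\operatorname{diag}(E_0,\dots,E_m)$ and $\Psi_{00}=P_nW$. The jumps of $\Psi$ are given by (2.2) on $i\mathbb R$ and by (C) on $\mathcal L$. Across $\sigma_j$, the entry $\psi_0$ is multiplied by $e^{\pm2\pi ic_j}$ and $\psi_0+\psi_j$ is unchanged. So all jump matrices are piecewise constant and independent of $n$.

**Corollary 3 (type I multiple orthogonality).** *Let $P$ be monic of degree $n$.*

*(i) Let $0<\tau<1$, let all $c_j$ be positive integers, and let the $a_j$ be any distinct points. Then $P=P_n$ if and only if there are polynomials $Q_j$ with $\deg Q_j\le c_j-1$ such that*

$$\int_{\mathbb R}\Big(P(x)W(x)+\sum_{j=1}^pQ_j(x)e^{\bar a_jx}\Big)x^ke^{-x^2/(2\tau)}dx=0,\qquad0\le k<n+c .$$

*(ii) Let $\tau=0$, let one exponent $c_q>-1$ be arbitrary, and let the others be positive integers. Then $P=P_n$ if and only if there are polynomials $Q_j$, $j\ne q$, with $\deg Q_j\le c_j-1$ such that*

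$$\oint_{\gamma_0}\frac{P(s)W(s)e^{-\bar a_qs}}{s^{n+c}}s^kds+\sum_{j\ne q}\int_{\gamma_j}\frac{Q_j(s)e^{(\bar a_j-\bar a_q)s}}{s^{n+c}}s^kds=0,\qquad 0\le k<n+c-c_q .$$

*Here $\gamma_0$ is a large circle, on which $s^{-c}W(s)=\prod_j(1-a_j/s)^{c_j}$. For $j>q$, $\gamma_j$ is a loop around $-i[0,\infty)$ with $\arg s\in(-\pi/2,3\pi/2)$. For $1\le j<q$, it is a loop around $i[0,\infty)$ with $\arg s\in(-3\pi/2,\pi/2)$. All contours are positively oriented.*

Let $Z_n=h_0\cdots h_{n-1}$. Up to a factor independent of the $a_j$, this is the moment $\mathbb E\prod_j|\det(X-a_j)|^{2c_j}$ of a suitably scaled $n\times n$ elliptic Ginibre matrix $X$.

**Theorem 4 (differential identity).** *For $1\le j\le p$ we have $\Psi_{jj}/E_j=1+b_j/z+O(z^{-2})$ as $z\to\infty$, where*

$$b_j=-\frac{\partial\log Z_n}{\partial\bar a_j}-c_j\bar\tau\bar a_j-\sum_{k\ne j}\frac{c_jc_k}{\bar a_j-\bar a_k}.$$

## 3. A closed one-form

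Fix $v$, define $P$ by (2.5), and put $\beta_j=\kappa_jv_j$. Consider the complex measure

$$\nu=P\mu+\sum_{j=1}^p\beta_j\delta_{a_j},\qquad \nu_k=\int\bar s^{\,k}d\nu(s).$$

Put $N=n$ if $\tau=0$, and $N=n-1$ otherwise. The reproducing property gives $\int K_n(s,a)\bar s^{\,k}d\mu(s)=\bar a^k$ for $k<n$. Hence

$$\nu_k=0\quad(0\le k<N),\qquad\text{and}\qquad \nu_{n-1}=\kappa v_{p+1}\ \text{ if }\tau\ne0. \tag{3.1}$$

Define

$$C(w)=\int\frac{d\nu(s)}{\bar w-\bar s}.$$

Away from the $a_j$, this function is smooth and satisfies $\partial_wC=P|W|^2e^{-|w|^2}$. For a parameter $z$ and a local branch of $W(w)$, define a one-form in the $w$-plane by

$$
\omega_z=\frac1{2\pi i}\left[\frac{P(w)W(w)e^{(z-w)\bar w}}{w-z}\,dw-\frac{C(w)e^{z\bar w}}{\overline{W(w)}}\,d\bar w\right]. \tag{3.2}
$$

Let $M=1+\max_j|a_j|$.

**Lemma 5.**

1. *The form $\omega_z$ is closed away from $z,a_1,\dots,a_p$. A change of branch $W\mapsto\lambda W$ multiplies $\omega_z$ by $\lambda$.*
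2. *If $z\notin\{a_1,\dots,a_p\}$, the integral of $\omega_z$ over a small positive circle around $z$ is $P(z)W(z)$.*
3. *Let $|w|\ge M$ and $|w-z|\ge1$. Use the branch $W=e^{\tau w^2/2}w^c\prod_j(1-a_j/w)^{c_j}$ determined by a choice of $\arg w$. Then*

$$\omega_z=\frac{i}{2\pi}\,e^{z\bar w-\bar\tau\bar w^2/2}\;\overline{w^{-N-c-1}}\,\Big(\nu_N\,d\bar w+O(|w|^{-1})\,|dw|\Big), \tag{3.3}$$

*with an implied constant independent of $z$.*

*Proof.* (1) Write the bracket in (3.2) as $U\,dw-V\,d\bar w$. Then

$$\partial_{\bar w}U=-PWe^{(z-w)\bar w}=-\partial_wV,$$

so the form is closed. Since the $c_j$ are real, $|\lambda|=1$. Therefore $W$ and $1/\overline W$ are both multiplied by $\lambda$.

(2) By (1), the integral does not depend on the radius. Let the radius tend to zero.

(3) Use the identity

$$\frac1{\bar w-\bar s}=\sum_{k=0}^{N+1}\frac{\bar s^{\,k}}{\bar w^{k+1}}+\frac{\bar s^{\,N+2}}{\bar w^{N+2}(\bar w-\bar s)} .$$

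The integral $\int|s|^{N+2}|w-s|^{-1}d|\nu|(s)$ is bounded for $|w|\ge M$. So (3.1) gives $C(w)=\nu_N\bar w^{-N-1}+O(|w|^{-N-2})$, which handles the $d\bar w$ term. The $dw$ term is absorbed in the error, because

$$|e^{\tau w^2/2-|w|^2}|\le|e^{-\bar\tau\bar w^2/2}|\,e^{-(1-|\tau|)|w|^2}.\qquad∎$$

The next lemma describes $\omega_z$ near a charge. For $w$ near $a_j$, and $z$ outside a fixed neighbourhood of $a_j$, put

$$A(w)=\int_{a_j}^wP(s)W(s)e^{-s\bar w}ds,\qquad B_z(w)=\frac1{2\pi i}\int_{a_j}^w\frac{P(s)W(s)e^{(z-s)\bar w}}{s-z}\,ds .$$

The integrals run along the segment, with the branch of $W$ chosen at $w$. They converge because $c_j>-1$.

**Lemma 6.** *The function*

$$g_j(w)=C(w)-\frac{\beta_j}{\bar w-\bar a_j}-\overline{W(w)}A(w)$$

*extends antiholomorphically to a disc around $a_j$. In the punctured disc,*

$$\omega_z=dB_z-\frac1{2\pi i}\,\frac{e^{z\bar w}}{\overline{W(w)}}\Big(\frac{\beta_j}{\bar w-\bar a_j}+g_j(w)\Big)d\bar w . \tag{3.4}$$

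*Proof.* Parametrizing the segment gives

$$\overline{W(w)}A(w)=|w-a_j|^{2c_j}(w-a_j)\phi(w) \tag{3.5}$$

with $\phi$ smooth. So this term is single-valued and square integrable near $a_j$.

The density of $P\mu$ lies in $L^q_{\rm loc}$ for some $q>1$, and $1/|w|$ lies in $L^r_{\rm loc}$ for all $r<2$. By Young's inequality, $C-\beta_j/(\bar w-\bar a_j)$ is also square integrable near $a_j$.

Since $\partial_wA=PWe^{-|w|^2}$, we have $\partial_wg_j=0$ in the punctured disc. An isolated singularity of a square integrable antiholomorphic function is removable, which proves the first claim.

Finally, $\partial_wB_z$ is the $dw$ coefficient of $\omega_z$, and $\partial_{\bar w}B_z=-e^{z\bar w}A/(2\pi i)$. This gives (3.4). ∎

## 4. Existence in Theorem 2

Write $\omega_z^{\rm r}$ and $\omega_z^{\rm l}$ for (3.2) with the branches $W^{\rm r}$ and $W^{\rm l}$. We will use Hankel's formula

$$\frac1{2\pi i}\int e^{zu}u^{-\alpha-1}du=\frac{z^\alpha}{\Gamma(\alpha+1)}. \tag{4.1}$$

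Here the loop comes from infinity, circles $0$ and returns, with $\arg u$ increasing from $\theta-\pi$ to $\theta+\pi$, where $|\theta+\arg z|<\pi/2$.

### Step 1. The functions $\psi_0,\dots,\psi_p$

Put $\psi_0=PW$. For $1\le j\le p$ and $z\notin\sigma_j$, define

$$\psi_j^{\rm r}(z)=\int_{H_j^{\rm r}}\omega^{\rm r}_z\quad(\operatorname{Re}z\ge0),\qquad \psi_j^{\rm l}(z)=\int_{H_j^{\rm l}}\omega^{\rm l}_z\quad(\operatorname{Re}z\le0).$$

Here $H_j^{\rm r}$ is a thin positive loop with horizontal tails around the cut $a_j+(-\infty,0]$ of $W^{\rm r}$. Similarly, $H^{\rm l}_j$ surrounds the cut $a_j+[0,\infty)$ of $W^{\rm l}$. The point $z$ and the other cuts lie outside the loop.

If $\tau\ne0$, then (3.3) gives Gaussian decay in both horizontal directions, since $\operatorname{Re}\tau>0$. If $\tau=0$, then $e^{z\bar w}$ is bounded on the tails, so the integrand is $O(|w|^{-n-c-1})$. This is integrable since $n+c>0$. Both bounds are uniform for bounded $z$ in the relevant closed half-plane. So, off $\sigma_j$, the function $\psi_j$ is holomorphic in each half-plane and continuous up to $i\mathbb R$.

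For $z$ near the $j$th cut, take instead a fixed loop that encloses $z$. By Lemma 5(2), the integral is then $\psi_0+\psi_j$. This sum is therefore holomorphic across the cut and continuous up to $i\mathbb R$, including at $a_j$. Since $\sigma_j$ contains no other $a_k$, all assertions of (A) about $\psi_0,\dots,\psi_p$ and $R$ follow.

### Step 2. The function $F$ and condition (B)

For $t\notin\{\operatorname{Im}z,t_1,\dots,t_p\}$, put

$$S_t(z)=\int_{\mathbb R+it}\omega_z^{\rm r},$$

with the line oriented from left to right. This converges for all $z$ if $\tau\ne0$, and for $z\in i\mathbb R$ if $\tau=0$.

Apply Stokes' theorem in the strip $t<\operatorname{Im}w<t'$, with neighbourhoods of the cuts and of $z$ removed. The vertical ends contribute nothing, by (3.3). Using (2.1) and Lemma 5, we get

$$
\begin{aligned}
S_t-S_{t'}&=(R_{<t'}-R_{<t})^{\rm r}&&(\operatorname{Re}z\ge0),\\
\Lambda(t)S_t-\Lambda(t')S_{t'}&=(R_{<t'}-R_{<t})^{\rm l}&&(\operatorname{Re}z\le0).
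\end{aligned}\tag{4.2}
$$

In particular, $S_t$ is independent of $t$ when $t$ lies below all of $\operatorname{Im}z,t_1,\dots,t_p$, and likewise when $t$ lies above all of them. Call these two values $S_{-\infty}$ and $S_{+\infty}$.

If $\tau\ne0$, both are entire functions of $z$. Define

$$F=\chi_0S_{-\infty}\ \text{ above }\mathcal L,\qquad F=S_{+\infty}\ \text{ below }\mathcal L .$$

Then $F$ satisfies (A). Letting $t\to-\infty$ and $t'\to+\infty$ in (4.2) gives $F_+-F_-=R$, which is (C).

If $\tau=0$, then (3.3) gives $S_t(iy)=O(e^{yt}|t|^{-n-c})$ for large $|t|$. Hence $S_{-\infty}(iy)=0$ for $y>0$, and $S_{+\infty}(iy)=0$ for $y<0$. This agrees with the convention $F=0$.

In both cases, (4.2) now gives at $z=iy$

$$
\begin{aligned}
(R_{<t}-F)^{\rm r}&=-S_t,&(R_{<t}-F)^{\rm l}&=-\Lambda(t)S_t&&(y>0),\\
(R_{>t}+F)^{\rm r}&=S_t,&(R_{>t}+F)^{\rm l}&=\Lambda(t)S_t&&(y<0).
\end{aligned}
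$$

This proves (B).

### Step 3. Condition (C) for $\tau=0$

Let $z$ be small with $\operatorname{Re}z>0$. By Stokes' theorem, $R(z)$ is the integral of $\omega^{\rm r}_z$ over one loop enclosing $z$ and all the cuts. Deform this loop within $|w|\ge M$, continuing $W$ analytically. The new contour is the circle $|w|=1/|z|$ together with the two rays $\arg w=\pm\pi$ outside it.

On this contour $|e^{z\bar w}|\le e$. So (3.3) bounds the integral by a constant times

$$|z|^{n+c}+\int_{1/|z|}^\infty x^{-n-c-1}dx=O(|z|^{n+c}).$$

For $\operatorname{Re}z<0$, use the rays $\arg w=0$ and $\arg w=2\pi$.

### Step 4. Condition (D) for $0\le j\le p$

For $j=0$, the condition follows from (2.5). Let $j\ge1$, and let $z$ be large with $\operatorname{Re}z>0$.

Fix a small $\eta>0$ such that the sector

$$\{a_j-xe^{i\varphi}:x\ge0,\ |\varphi|\le\eta\}$$

contains no other $a_k$, and such that $\operatorname{Re}(\tau w^2)$ is bounded below on it. The distance from $z$ to this sector tends to infinity with $|z|$. Put $d=-e^{i\eta}$ if $\operatorname{Im}z\ge0$, and $d=-e^{-i\eta}$ otherwise. Then

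$$\operatorname{Re}(z\bar d)\le-|z|\sin\eta .$$

The form $\omega_z$ decays exponentially in all directions between $-1$ and $d$. So we may turn $H_j^{\rm r}$, continuing $W$ analytically, into a small fixed circle $|w-a_j|=\rho$ together with the two sides of the ray $a_j+d[\rho,\infty)$.

The two sides of the ray contribute $O(|e^{\bar a_jz}|e^{-\delta|z|})$, with $\delta>0$ independent of $z$. On the circle we use (3.4). The term $dB_z$ contributes only the two values of $B_z$ at $a_j+\rho d$, and these satisfy the same bound.

In the remaining term put $u=\bar w-\bar a_j$, and expand

$$\frac{\beta_j/u+g_j(w)}{\overline{W_j(w)}}=\sum_{k\ge0}q_{jk}u^{k-1}. \tag{4.3}$$

Conjugation reverses the orientation of the circle. Therefore

$$e^{-\bar a_jz}\psi_j(z)=\frac1{2\pi i}\int e^{zu}u^{-c_j-1}\sum_{k\ge0}q_{jk}u^k\,du+O(e^{-\delta|z|}),$$

where the contour is a positive loop around $0$ that starts and ends at $\rho\bar d$.

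We now argue as in Watson's lemma. Contract the loop to the circle $|u|=1/|z|$ and two segments in the direction $\bar d$. A remainder $O(u^K)$ in the power series contributes $O(|z|^{c_j-K})$. Each of the earlier terms is given by (4.1), up to an exponentially small error. Hence, uniformly in the half-plane,

$$\frac{\psi_j(z)}{E_j(z)}\sim\sum_{k\ge0}\frac{q_{jk}}{\Gamma(c_j+1-k)}\,z^{-k}. \tag{4.4}$$

In the left half-plane the argument is the same, with the sector opening to the right. There (4.1) is used with $\theta$ near $-\pi$, which matches $\arg z\in(\pi/2,3\pi/2)$. Also $W_j$ is replaced by $\Lambda_jW_j$, which produces the factor $\chi_j$ in $E_j$. So (4.4) holds there too.

The leading term of (4.4) is $\beta_j/\kappa_j=v_j$, as required.

### Step 5. Condition (D) for $F$

Let $\tau\ne0$, and let $z$ lie on or above $\mathcal L$. Then $w_0=\bar z/\tau$ lies on or below $\mathcal L$. Consider the line

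$$w=w_0+e^{i\vartheta}(x-iM),\qquad x\in\mathbb R .$$

It lies below $\mathcal L$ at distance at least $M$. So it passes below $z$ and all the $a_j$, and (3.3) applies on it. Its ends lie in the same sectors of Gaussian decay as the ends of a horizontal line. We may therefore use it to compute $S_{-\infty}(z)$, with $\arg w\in(\vartheta-\pi,\vartheta)$. On this line

$$z\bar w-\frac{\bar\tau\bar w^2}2=\frac{z^2}{2\bar\tau}-\frac{|\tau|}2(x+iM)^2,\qquad d\bar w=e^{-i\vartheta}dx .$$

For $|x|\le|w_0|/2$ and large $z$,

$$\overline{w^{-n-c}}=(z/\bar\tau)^{-n-c}\Big(1+O\Big(\frac{1+|x|}{|z|}\Big)\Big).$$

The rest of the line contributes $O(|e^{z^2/(2\bar\tau)}|e^{-\delta|z|^2})$. Evaluating the Gaussian integral gives

$$S_{-\infty}(z)=z^{-n-c}e^{z^2/(2\bar\tau)}\Big(\frac{i\,\bar\tau^{\,n+c-1/2}}{\sqrt{2\pi}}\,\nu_{n-1}+O(1/z)\Big),\qquad\vartheta\le\arg z\le\vartheta+\pi .$$

By (3.1), the constant term in the bracket is $v_{p+1}$.

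Replacing $M$ by $-M$ gives the same formula for $S_{+\infty}(z)$, with $\vartheta-\pi\le\arg z\le\vartheta$. In the left half-plane this determination of $z^{-n-c}$ is $\Lambda_0$ times ours. Thus $F/E_{p+1}=v_{p+1}+O(1/z)$ in all four sectors. This completes the proof of existence.

## 5. Uniqueness, and the proof of Theorem 1

Take any $m+1$ admissible vectors satisfying (C) and (D). Let $X$ be the matrix with these rows, and let $V$ be the matrix whose rows are their vectors $v$. We claim that

$$\det X=E_0\cdots E_m\,\det V. \tag{5.1}$$

Let $D=\det X/W$. This is the determinant with columns $P,\psi_1,\dots,\psi_m$. It is unchanged if any one of the columns $\psi_1,\dots,\psi_p$ is replaced by the column $R$. Put

$$\Delta=\frac{D}{z^nE_1\cdots E_m}.$$

*The function $\Delta$ has no jumps.* Near $\sigma_j$, replace $\psi_j$ by $R$; by (A), this removes the jump belonging to $\sigma_j$. Across $\mathcal L$, the column $F$ changes by $R$, which is a combination of the other columns. So $D$ has no jumps inside either half-plane.

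On $i\mathbb R$, the relations (2.2) are triangular modulo the column $P$. For $y>0$ their diagonal factors are $\Lambda_j$ for $\psi_j$ and $\Lambda_0$ for $F$. For $y<0$ they are $\Lambda_{j-1}$ and $1$. These are exactly the ratios $E_j^{\rm l}/E_j^{\rm r}$. By Morera's theorem, $\Delta$ is holomorphic outside a finite set.

*The remaining singularities are removable.* Replacing $\psi_j$ by $R$ near $a_j$, we see from (A) that $D$ is locally bounded. If $\tau\ne0$, the powers of $z$ in $z^nE_1\cdots E_m$ cancel, so $\Delta$ is locally bounded.

If $\tau=0$, the denominator has modulus comparable to $|z|^{n+c}$ near $0$. There we replace $\psi_j$ by $R$, where $j$ is the index with $a_j=0$ if there is one, and $j=1$ otherwise. The other columns are bounded near $0$. So (C) gives $D=O(|z|^{n+c})$, and again $\Delta$ is locally bounded.

Hence $\Delta$ is entire. By (D) it tends to $\det V$ at infinity, and Liouville's theorem proves (5.1).

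In particular, the matrix $\Psi$ constructed in Section 4 has determinant $E_0\cdots E_m$, so it is invertible off the contours. Let $\psi$ be the difference of two solutions with the same $v$. By (5.1), replacing any row of $\Psi$ by $\psi$ gives determinant zero. Cramer's rule then gives $\psi=0$. This proves Theorem 2. ∎

*Proof of Theorem 1.* The conditions in Theorem 1 are (C) and (D) with $v=e_0$. By Theorem 2 they have exactly one solution, and its polynomial is $P_n$.

Now let $c_j$ be a positive integer. Then $\Lambda_{j-1}=\Lambda_j$, so $\psi_j/\chi_j$ has no jump on $i\mathbb R$, by (2.2). Also $W$ has no jump on $\sigma_j$ and is bounded near $a_j$. The same is therefore true of $\psi_j=R-\sum_{0\le k\le p,\,k\ne j}\psi_k$. So $Q_j/\chi_j$ is entire and $O(|z|^{c_j-1})$, and hence is a polynomial of degree at most $c_j-1$. ∎

## 6. Proofs of Corollary 3 and Theorem 4

### Corollary 3(i)

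A small rotation makes the heights distinct. It turns the asserted conditions into

$$\int_{\mathcal L}R(s)s^ke^{-s^2/(2\bar\tau)}ds=0,\qquad0\le k<n+c. \tag{6.1}$$

These integrals converge because $|\tau|<1$. All $\Lambda_j$ equal $1$.

Suppose $P=P_n$. Theorem 1 gives polynomials $Q_j$ and a function $G=Fe^{-z^2/(2\bar\tau)}$ that is holomorphic off $\mathcal L$. For $k<n+c$ we have $z^kG=O(z^{-2})$. Closing the contour in each half-plane gives $\int_{\mathcal L}s^kG_\pm\,ds=0$. Now (2.4) gives (6.1).

Conversely, assume (6.1) and put

$$F(z)=\frac{e^{z^2/(2\bar\tau)}}{2\pi i}\int_{\mathcal L}\frac{R(s)e^{-s^2/(2\bar\tau)}}{s-z}\,ds .$$

The resulting vector is admissible and satisfies (2.4). Shift the line a unit distance away from $z$ and expand the Cauchy kernel. By (6.1), the integral is $O(|z|^{-n-c-1})$ uniformly. Theorem 1 gives $P=P_n$. ∎

### Corollary 3(ii)

Put $n'=n+c-c_q$. Set $\psi_0=PW$ and $\psi_j=\chi_jQ_je^{\bar a_jz}$ for $j\ne0,q$, and write

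$$f_j=z^{-n-c}e^{-\bar a_qz}\psi_j .$$

The factors $\chi_j$ produce exactly the branches specified in the statement. So the asserted conditions read

$$\sum_{0\le j\le p,\ j\ne q}\ \int_{\gamma_j}s^kf_j(s)\,ds=0,\qquad0\le k<n'. \tag{6.2}$$

For $j\neq 0,q$, the function $f_j$ decays exponentially along the tails of $\gamma_j$, because $|e^{(\bar a_j-\bar a_q)iy}|=e^{(t_j-t_q)y}$.

Suppose $P=P_n$, and take the vector from Theorem 1. By (A), (B) and (2.3), the function $z^{-n-c}R$ is entire. So $\sum_{j=0}^pf_j$ is entire. Also $f_q=O(|z|^{-n'-1})$. Integrate $s^k\sum_jf_j$ over a circle, and let its radius tend to infinity. This gives (6.2).

Conversely, assume (6.2). Define an entire function by

$$T(z)=\frac1{2\pi i}\sum_{0\le j\le p,\ j\ne q}\ \int_{\gamma_j}\frac{f_j(s)}{s-z}\,ds,$$

where the contours are enlarged to enclose $z$. Define $\psi_q$ by requiring $R=z^{n+c}e^{\bar a_qz}T$. Then (A) and (2.3) hold.

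To check (B), put $\lambda=e^{2\pi ic_q}$. Across $i\mathbb R$, from right to left, each term of height below $t_q$ is multiplied by $\lambda$, and each term of height above $t_q$ is unchanged. The sum $R$ is unchanged for $y>0$ and is multiplied by $\lambda$ for $y<0$. Since $R=R_{<t}+R_{>t}$, condition (B) follows.

For large $z$, the residue theorem shows that $f_q=T-\sum_{j\ne q}f_j$ is the same sum of Cauchy integrals, now with $z$ outside the contours. Tilt the tails slightly into the half-plane not containing $z$, and expand the Cauchy kernel. By (6.2), $f_q=O(|z|^{-n'-1})$ uniformly. This says that $\psi_qe^{-\bar a_qz}=O(|z|^{c_q-1})$, so Theorem 1 gives $P=P_n$. ∎

### Theorem 4

Take $v=e_j$ and write $a=a_j$. Then $P=-\beta_jK_n(\cdot,a)$, and the other $\beta_k$ vanish. By (4.3) and (4.4), the stated expansion holds with

$$b_j=c_j\frac{q_{j1}}{q_{j0}}=c_j\Big(\frac{g_j(a)}{\beta_j}-\bar\tau\bar a-\sum_{k\ne j}\frac{c_k}{\bar a-\bar a_k}\Big). \tag{6.3}$$

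We compute $g_j(a)$ as the mean of $g_j$ over the circle $|w-a|=\varepsilon$. The mean of $1/(\bar w-\bar s)$ is $1/(\bar a-\bar s)$ if $|s-a|>\varepsilon$, and is $0$ if $|s-a|<\varepsilon$. By (3.5), the mean of $\overline WA$ is $O(\varepsilon^{2c_j+2})$. Letting $\varepsilon\to0$ gives

$$\frac{g_j(a)}{\beta_j}=\mathrm{p.v.}\!\int\frac{K_n(s,a)}{\bar s-\bar a}\,d\mu(s)=\mathrm{p.v.}\!\int\frac{K_n(s,s)}{\bar s-\bar a}\,d\mu(s). \tag{6.4}$$

The second equality holds because $P_k$ is orthogonal to $(P_k(s)-P_k(a))/(s-a)$.

For a smooth compactly supported function $f$, translation and integration by parts give

$$\frac{\partial}{\partial\bar a}\int f(s)|s-a|^{2c_j}dA(s)=-c_j\,\mathrm{p.v.}\!\int\frac{f(s)|s-a|^{2c_j}}{\bar s-\bar a}\,dA(s),$$

since the boundary term on $|s-a|=\varepsilon$ is $O(\varepsilon^{2c_j+2})$. Using a cutoff near $a$, the same formula applies to each moment of $\mu$. Since $Z_n=\det\big(\int s^k\bar s^{\,l}d\mu\big)_{0\le k,l<n}$, Jacobi's formula gives

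$$\frac{\partial\log Z_n}{\partial\bar a}=-c_j\,\mathrm{p.v.}\!\int\frac{K_n(s,s)}{\bar s-\bar a}\,d\mu(s).$$

Together with (6.3) and (6.4), this proves the theorem. ∎
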